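\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\nuc}{\mathrm{nu}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}

\allowdisplaybreaks

\begin{document}

\title[Small matricial distance]{$C^*$-algebras at small matricial
quantum Gromov-Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

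\begin{abstract}
Kerr proved that Lip-normed unital $C^*$-algebras at complete distance zero
are $^*$-isomorphic. We give the optimal quantitative form of this theorem for
Leibniz Lip-norms. If the Leibniz rule holds with constant $C$, the diameters
are at most $R$, and the complete distance is at most $d$, then Li's nuclear
distance, which is measured inside a common $C^*$-algebra, is at most
$9\min (R,\sqrt{CRd})$. Up to an absolute factor this is best possible for all
$C$, $R$, and $d$, even among finite-dimensional commutative algebras.
Consequently Kerr's Leibniz complete distance is uniformly equivalent to
complete distance at bounded diameter, and for $C>1$ we show that the two are
Lipschitz equivalent. We also strengthen Kerr's convergence theorem to a
necessary and sufficient condition for convergence in nuclear distance, with
no Leibniz hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

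Rieffel's quantum Gromov-Hausdorff distance \cite{R} compares the state spaces
of order-unit spaces, metrized by means of an abstract Lipschitz semi-norm
called a Lip-norm. It does not detect the multiplication in a $C^*$-algebra.
Kerr \cite{K} overcame this by comparing all of the matrix state spaces at
once. His basic theorem on the resulting complete distance $\dist_s$ says that
it vanishes only between completely order isomorphic operator systems, and
hence only between $^*$-isomorphic $C^*$-algebras
\cite[Thm.\ 4.11 and Cor.\ 4.12]{K}. We ask what remains of the latter
conclusion when the distance is merely small. The natural hope is that the two
algebras can be represented faithfully on one Hilbert space with their
Lip-norm unit balls close together. This kind of closeness is measured by Li's
nuclear distance $\dist_\nuc$ \cite[Rem.\ 5.5]{L}.

Without further hypotheses the hope fails, as Kerr and Li showed that the
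topology of $\dist_\nuc$ is strictly stronger than that of $\dist_s$
\cite[Sect.\ 5]{KL}. Under a Leibniz condition governed by a function $f$
there is an intermediate quantity, the $f$-Leibniz complete distance
$\dist_{s,f}$, and Kerr proved that $\dist_{s,f}$-Cauchy sequences converge
for $\dist_s$ to $C^*$-algebras \cite[Thm.\ 5.3]{K}. Kerr and Li then showed
that the $f$-Leibniz algebras form a complete space for $\dist_s$
\cite[Sect.\ 4]{KL}, and Guido and Isola \cite{GI} determined when the limit
of a $\dist_s$-Cauchy sequence inherits the product. These results identify
limits. To our knowledge, neither of the two larger distances has been bounded
in terms of $\dist_s$, and that is our purpose here.

Our main result (Theorem~\ref{T-main}) concerns Lip-norms satisfying
$L(xy)\leq C(L(x)\| y\| + \| x\| L(y))$, where $C\geq 1$. Over all pairs of
such algebras with diameters at most $R$ and complete distance at most $d$, we
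show that
$$ \tfrac18 \min \big( R,\sqrt{CRd}\,\big) \leq \sup\, \dist_\nuc (A,B) \leq
9\min \big( R,\sqrt{CRd}\,\big) . $$
The upper bound is a case of an inequality valid for arbitrary Lip-normed
unital $C^*$-algebras (Theorem~\ref{T-general}). For the Leibniz complete
distance we can do better than a square root: when $C>1$ it is at most
$20C(C-1)^{-1}\dist_s$, whatever the diameters (Theorem~\ref{T-linear}). When
$C=1$ we obtain only the square root bound in general, and a bound of order
$d\log (R/d)$ for commutative algebras. Whether a linear bound holds in that
case is left open (Question~\ref{Q-linear}). Finally we characterize the
sequences which converge for $\dist_\nuc$ (Theorem~\ref{T-convergence}) and the
sets which are relatively compact for it (Corollary~\ref{C-compact}). This
weakens the hypothesis and strengthens the conclusion of Kerr's convergence
theorem.

The closest precedent is the theorem of Gerhold, Pandey, Shalit, and Solel
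\cite{GPSS}, refined in \cite{GS}, that two tuples of unitaries whose matrix
ranges are within $\delta$ of each other have faithful representations within
$10\sqrt{\delta}$ of each other. They also show, using work of Haagerup and
R{\o}rdam \cite{HR} on noncommutative tori, that the exponent is optimal for
tuples. A square root estimate of a similar kind for the completely bounded
Banach-Mazur distance is due to Ricard and Roydor \cite{RR}. From
\cite{GPSS,GS} we take the strategy of dilating in both directions and
absorbing the complementary summands. There it is unitarity that makes the
dilations almost reducing. We use instead a quantitative version of Choi's
argument \cite{Ch} with the Schwarz inequality (Section~\ref{S-dilation}),
which also drives the linear estimates. Our extremal example is unrelated to
the tori.

\section{Lip-normed $C^*$-algebras and three distances}\label{S-prelim}

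We first fix conventions, following \cite{K,KL}. All $C^*$-algebras,
embeddings, and representations are unital. For u.c.p.\ (unital completely
positive) maps, the Schwarz inequality, and the theorems of Arveson and
Stinespring, see \cite{Pau}. Hausdorff distance is written $\dist_H$.

A {\em Lip-normed $C^*$-algebra} is a $C^*$-algebra $A$ with a semi-norm
$L_A : A_\sa \to [0,\infty ]$ which is finite on a dense subspace and vanishes
exactly on $\mathbb{R}1$, and for which the ball
$$ \E (A) = \{ a\in A_\sa : L_A (a)\leq 1 \} $$
is closed and has totally bounded image in $A_\sa /\mathbb{R}1$. By
\cite[Thm.\ 4.5]{R} this agrees with the definition in \cite{K}. We call $L_A$
a {\em Lip-norm}. The {\em radius} $r_A$ is the supremum over $a\in\E (A)$ of
the distance from $a$ to $\mathbb{R}1$, and $\diam (A) = 2r_A$. The set
$\E_0 (A) = \{ a\in\E (A) : \| a\| \leq r_A \}$ is compact. Subtracting from
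$a\in\E (A)$ the midpoint of its spectrum gives an element of $\E_0 (A)$.

Let $f : \mathbb{R}_+^4 \to\mathbb{R}_+$ be continuous. We say that $A$, or
$L_A$, is {\em $f$-Leibniz} if $L_A$ extends to an adjoint-invariant semi-norm
$A\to [0,\infty ]$, again written $L_A$, such that
$$ L_A (xy) \leq f(L_A (x) , L_A (y) , \| y\| , \| x\| ) $$
whenever $L_A (x)$ and $L_A (y)$ are finite. Note that then $L_A (\re x)$ and
$L_A (\im x)$ are at most $L_A (x)$. We call $f$ {\em regular} if it is
nondecreasing in each variable and $f(s,t,u,w)\geq su+tw$. Every $f$ is
dominated by a regular one. For $C\geq 1$ we put $f_C (s,t,u,w) = C(su+tw)$
and abbreviate $f_C$-Leibniz to {\em $C$-Leibniz}. The case $C=1$ is the
ordinary Leibniz rule.

\begin{definition}
Let $A$ and $B$ be Lip-normed $C^*$-algebras, and write $UCP_n (A)$ for the
set of u.c.p.\ maps $A\to M_n$. A Lip-norm $L$ on $A\oplus B$ is
{\em admissible} if its quotients on the two summands are $L_A$ and $L_B$. For
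such an $L$ we set
$$ \rho_{L,n} (\alpha , \beta ) = \sup \{ \| \alpha (a) - \beta (b)\| :
L(a,b)\leq 1 \} \qquad (\alpha\in UCP_n (A),\ \beta\in UCP_n (B)) $$
and write $h(L)$ for the supremum over $n$ of the resulting Hausdorff
distances between $UCP_n (A)$ and $UCP_n (B)$.
\begin{enumerate}
\item The {\em complete distance} $\dist_s (A,B)$ is the infimum of $h(L)$
over all admissible $L$.
\item The {\em $f$-Leibniz complete distance} $\dist_{s,f} (A,B)$ is the
infimum of $h(L)$ over all admissible $f$-Leibniz $L$.
\item The {\em nuclear distance} $\dist_\nuc (A,B)$ is the infimum of
$\dist_H (\E (A),\E (B))$ over all embeddings of $A$ and $B$ as
$C^*$-subalgebras of a common $C^*$-algebra.
\end{enumerate}
\end{definition}

Both $\dist_s$ and $\dist_\nuc$ are metrics on the set $\mathcal{R}_\alg$ of
Lip-normed $C^*$-algebras modulo $^*$-isomorphisms preserving the Lip-norm
\cite{K,KL}.

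By an {\em $\epsilon$-coupling} of $A$ and $B$ we mean an operator system $V$
containing both as operator subsystems, in which
$\dist_H (\E (A),\E (B)) < \epsilon$. Products are still formed in $A$ or in
$B$, and then regarded as elements of $V$. In an $\epsilon$-coupling every
$a\in A_\sa$ with $L_A (a) < \infty$ has a {\em partner}, that is, a
$b\in B_\sa$ with
$$ L_B (b)\leq L_A (a) \quad\text{and}\quad \| a-b\| \leq\epsilon L_A (a) , $$
and the same holds with $A$ and $B$ exchanged. We will use two known results.

\begin{theorem}[{Kerr and Li \cite[Thm.\ 3.7]{KL}}]\label{T-KL}
The complete distance between $A$ and $B$ is the infimum of those $\epsilon$
for which an $\epsilon$-coupling exists.
\end{theorem}

\begin{theorem}[{Rieffel \cite[Thm.\ 5.2]{R}}]\label{T-bridge}
Let $N$ be a norm-continuous semi-norm on $A_\sa \oplus B_\sa$ with
$N(1,1) = 0$ and $N(1,0)\neq 0$. Suppose that the set of pairs
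$(a,b)\in\E (A)\times\E (B)$ with $N(a,b)\leq 1$ projects onto $\E (A)$ and
onto $\E (B)$. Then $\max (L_A (a) , L_B (b) , N(a,b))$ is an admissible
Lip-norm.
\end{theorem}

The elementary comparisons are as follows (cf.\ \cite[Sect.\ 5]{K} and
\cite{KL}).

\begin{proposition}\label{P-easy}
For Lip-normed $C^*$-algebras $A$ and $B$ we have
$$ | r_A - r_B | \leq \dist_s (A,B) \leq \dist_\nuc (A,B) \leq
\max (r_A , r_B ) . $$
If both are $f$-Leibniz with $f$ regular, then
$\dist_s (A,B)\leq\dist_{s,f} (A,B)\leq\dist_\nuc (A,B)$.
\end{proposition}

\begin{proof}
The first two inequalities follow from Theorem~\ref{T-KL}. For the third,
embed both algebras in $A\otimes_{\min} B$ and approximate by scalars. Now
suppose that $\dist_H (\E (A),\E (B)) < \epsilon$ in a common $C^*$-algebra
$D$. Then $L(x,y) = \max (L_A (x) , L_B (y) , \epsilon^{-1} \| x-y\| )$ is
admissible by Theorem~\ref{T-bridge}. It is $f$-Leibniz because $f$ is regular
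and the last term obeys the ordinary Leibniz rule. Extending a matrix state of
one algebra to $D$ and restricting it to the other shows that
$h(L)\leq\epsilon$.
\end{proof}

In the absence of a Leibniz condition we measure how well products are
approximated by elements of controlled Lip-norm. The following is a variant of
the function introduced for this purpose by Guido and Isola \cite{GI}.

\begin{notation}
Let $\mathcal{P}(A)$ be the set of all elements $\re (aa')$ and $\im (aa')$
with $a,a' \in\E_0 (A)$. For $t>0$ set
$$ \kappa_A (t) = \sup_{z\in\mathcal{P}(A)}\ \inf_{c\in A_\sa}
\big( \| z-c\| + tL_A (c) \big) . $$
\end{notation}

The function $\kappa_A$ is nondecreasing. It tends to zero as $t\to 0^+$,
since $\mathcal{P}(A)$ is compact and $L_A$ is densely finite. If $A$ is
$f$-Leibniz with $f$ regular, then taking $c=z$ gives
\begin{equation}\label{E-kappa}
\kappa_A (t) \leq t\, f(1,1,r_A , r_A ) .
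\end{equation}

\section{Dilation and absorption}\label{S-dilation}

Here we show that a coupling makes each representation of one algebra into an
approximate subrepresentation of a representation of the other, and then
convert these two containments into an approximate equivalence.

\begin{notation}\label{N-dilation}
Let $V$ be an operator system containing the $C^*$-algebras $A$ and $B$ as
operator subsystems, and let $\pi : B\to\B (H)$ be a representation. We denote
by $\varphi : V\to\B (H)$ any u.c.p.\ extension of $\pi$, which exists by
Arveson's theorem. By Stinespring's theorem we fix a representation
$\sigma : A\to\B (K)$ and an isometry $U : H\to K$ with
$\varphi (x) = U^* \sigma (x)U$ for all $x\in A$.
\end{notation}

\begin{lemma}\label{L-Schwarz}
For all $a,c\in A_\sa$ and $b\in B_\sa$ we have
$$ \| \sigma (a)U - U\pi (b)\|^2 \leq 2\| b^2 - c\| +
2(\| a\| + \| b\| )\| a-b\| . $$
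\end{lemma}

\begin{proof}
Put $\delta = \| a-b\|$ and $\gamma = \| b^2 - c\|$. Regard $A$ as acting
faithfully on a Hilbert space $H'$, and extend the inclusion to a u.c.p.\ map
$\psi : V\to\B (H')$. The element $e = \psi (b) - a$ has norm at most $\delta$,
and the Schwarz inequality for $\psi |_B$ gives
$$ \psi (b^2 ) \geq \psi (b)^2 = a^2 + ae + ea + e^2 \geq
a^2 - 2\| a\| \delta . $$
Since $\| \psi (b^2 ) - c\| \leq\gamma$, we obtain
$a^2 \leq c + \gamma + 2\| a\| \delta$. This is an inequality in $A$, so we may
apply $\varphi$ to it. As $\| \varphi (c) - \pi (b)^2 \| \leq\gamma$, the
result is
$$ \varphi (a^2 ) \leq \pi (b)^2 + 2\gamma + 2\| a\| \delta . $$
For $T = \sigma (a)U - U\pi (b)$ it follows that
\begin{align*}
T^* T &= \varphi (a^2 ) - \varphi (a)\pi (b) - \pi (b)\varphi (a) +
\pi (b)^2 \\
&\leq (\pi (b) - \varphi (a))\pi (b) + \pi (b)(\pi (b) - \varphi (a)) +
2\gamma + 2\| a\| \delta \\
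&\leq 2\| b\| \delta + 2\gamma + 2\| a\| \delta . \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L-intertwine}
Suppose that $A$ and $B$ are Lip-normed and $V$ is an $\epsilon$-coupling. If
$a\in A_\sa$, $b\in\E (B)$, and $\| a-b\| \leq\epsilon$, then
$$ \| \sigma (a)U - U\pi (b)\|^2 \leq 2\kappa_B (\epsilon ) + 4r_B \epsilon +
2\epsilon^2 . $$
\end{lemma}

\begin{proof}
Adding one scalar to both $a$ and $b$ changes neither side. We may thus assume
that $b\in\E_0 (B)$, so that $b^2 \in\mathcal{P}(B)$ and
$\| a\| + \| b\| \leq 2r_B + \epsilon$. If $b' \in B_\sa$ has finite Lip-norm
and $c\in A_\sa$ is a partner of $b'$, then
$\| b^2 - c\| \leq \| b^2 - b' \| + \epsilon L_B (b')$. Apply
Lemma~\ref{L-Schwarz} and take the infimum over $b'$.
\end{proof}

The next lemma is Pe{\l}czy\'nski's decomposition method with error terms. It
plays the part of the absorption arguments in \cite[Thm.\ 2.6]{GPSS} and
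\cite[Sect.\ 2]{GS}. We use Parrott's theorem \cite{Par}: if the first row and
first column of a $2\times 2$ operator matrix have norm at most $\eta$, then
the remaining entry can be chosen so that the whole matrix has norm at most
$\eta$.

\begin{lemma}\label{L-absorb}
Let $A$ and $B$ be $C^*$-algebras, $S\subset A_\sa \times B_\sa$, and
$\eta\geq 0$. Suppose that for every representation $\pi$ of $B$ there are a
representation $\sigma$ of $A$ and an isometry $U$ with
$\| \sigma (a)U - U\pi (b)\| \leq\eta$ for all $(a,b)\in S$, and that the same
is true with the roles of $A$ and $B$ exchanged. Then there are faithful
representations $\sigma$ of $A$ and $\pi$ of $B$ on one Hilbert space such
that $\| \sigma (a) - \pi (b)\| \leq 4\eta$ for all $(a,b)\in S$.
\end{lemma}

\begin{proof}
Start with a faithful representation $\pi_0$ of $B$ and apply the two
hypotheses alternately. We get representations
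$\pi_0 , \sigma_1 , \pi_2 , \sigma_3 , \dots$ and isometries from the space of
each into the space of the next. By adding a direct summand at the first step
we may take $\sigma_1$ to be faithful. Let $\pi$ and $\sigma$ be the countably
infinite multiples of $\bigoplus_k \pi_{2k}$ and $\bigoplus_k \sigma_{2k+1}$,
acting on $H$ and $K$. Direct sums of our isometries give isometries
$U : H\to K$ and $W : K\to H$ such that, for all $(a,b)\in S$,
$$ \| \sigma (a)U - U\pi (b)\| \leq\eta , \qquad
\| \pi (b)W - W\sigma (a)\| \leq\eta . $$

For families of operators $T = (T_s )$ and $T' = (T'_s )$ indexed by $S$,
write $T\sim_t T'$ if there is a unitary $Z$ with
$\| ZT_s Z^* - T'_s \| \leq t$ for all $s$. This relation is symmetric, it
passes to direct sums, and the errors add along a chain. Write $T^\infty$ for
the countably infinite multiple of $T$. For $s = (a,b)$ put $X_s = \sigma (a)$
and $Y_s = \pi (b)$. Then $X\sim_0 X^\infty$ and $Y\sim_0 Y^\infty$.

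Identify $K$ with $H\oplus (UH)^\perp$ by means of $U$. The first column of
$X_s - (Y_s \oplus 0)$ is $X_s U - UY_s$, and the first row is its adjoint. By
Parrott's theorem there is an operator $Q_s$ on $(UH)^\perp$ with
$\| X_s - (Y_s \oplus Q_s )\| \leq\eta$. Thus $X\sim_\eta Y\oplus Q$, and so
$$ X \sim_0 X^\infty \sim_\eta Y^\infty \oplus Q^\infty \sim_0
Y\oplus Y^\infty \oplus Q^\infty \sim_\eta Y\oplus X^\infty \sim_0
Y\oplus X . $$
Using $W$ we find in the same way that $Y\sim_{2\eta} X\oplus Y$. Therefore
$X\sim_{4\eta} Y$, and it remains only to conjugate $\sigma$ by the
implementing unitary.
\end{proof}

\section{Small distance}\label{S-small}

We can now give the quantitative form of the distance zero theorem. We first
do so with no Leibniz hypothesis, and then determine the optimal bound for
$C$-Leibniz algebras (Theorem~\ref{T-main}).

\begin{theorem}\label{T-general}
Let $A$ and $B$ be Lip-normed $C^*$-algebras, and put $r = \max (r_A , r_B )$
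and $\kappa = \max (\kappa_A , \kappa_B )$. Then for every
$\epsilon > \dist_s (A,B)$ we have
$$ \dist_\nuc (A,B) \leq 4\big( 2\kappa (\epsilon ) + 4r\epsilon +
2\epsilon^2 \big)^{1/2} . $$
\end{theorem}

\begin{proof}
Choose an $\epsilon$-coupling by Theorem~\ref{T-KL}, and let $S$ be the set of
$(a,b)\in\E (A)\times\E (B)$ with $\| a-b\| \leq\epsilon$. By
Lemma~\ref{L-intertwine} and its counterpart with $A$ and $B$ exchanged, the
hypotheses of Lemma~\ref{L-absorb} hold with
$\eta^2 = 2\kappa (\epsilon ) + 4r\epsilon + 2\epsilon^2$. Since $S$ projects
onto $\E (A)$ and onto $\E (B)$, in the resulting representations these balls
are within Hausdorff distance $4\eta$.
\end{proof}

\begin{corollary}\label{C-root}
Let $f$ be regular and let $A$ and $B$ be $f$-Leibniz with diameters at most
$R$. Put $M = f(1,1,R/2,R/2)$. Then
$$ \dist_s (A,B) \leq \dist_{s,f} (A,B) \leq \dist_\nuc (A,B) \leq
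9\big( M\dist_s (A,B)\big)^{1/2} . $$
\end{corollary}

\begin{proof}
By Proposition~\ref{P-easy} only the last inequality needs proof, and
$d = \dist_s (A,B)$ is at most $R/2$. Regularity gives $R\leq M$. Using
\eqref{E-kappa} and letting $\epsilon$ decrease to $d$ in
Theorem~\ref{T-general}, we get
$\dist_\nuc (A,B)^2 \leq 16(2M + 2R + R)d \leq 80Md$.
\end{proof}

The lower bound comes from adjoining to a finite space one new point very near
the uniform measure. A u.c.p.\ map can match this point with the measure,
whereas inside a common $C^*$-algebra it must be matched with a state of small
variance.

\begin{example}\label{E-points}
Fix $n\geq 2$ and $C\geq 1$. Let $A = \mathbb{C}^n$, with minimal projections
$e_1 , \dots , e_n$, and let $B = A\oplus\mathbb{C}$. For $x\in A$ and
$z\in\mathbb{C}$ write $m(x) = \frac1n \sum_j x_j$ and set
\begin{align*}
L_A (x) &= \frac1n \sum_{j=1}^n \sum_{k=1}^n | x_j - x_k | , \\
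L_B (x,z) &= \max \Big( L_A (x) ,\ \sum_{j=1}^n | x_j - z | ,\
Cn\, | m(x) - z | \Big) .
\end{align*}
These semi-norms are adjoint-invariant and vanish exactly on the scalars. The
first two terms in $L_B$ obey the ordinary Leibniz rule, and the third is at
most $C$ times the second. Hence $A$ is $1$-Leibniz and $B$ is $C$-Leibniz. As
$\sum_j | x_j - m(x)| \leq L_A (x)$, both diameters are at most $1$. We claim
that
\begin{equation}\label{E-example}
\dist_s (A,B) \leq \frac{1}{Cn} \qquad\text{and}\qquad
\dist_\nuc (A,B) \geq \frac{1}{5\sqrt{n}} .
\end{equation}

The map $\iota (x) = (x,m(x))$ is u.c.p.\ with a u.c.p.\ left inverse, and so
embeds $A$ as an operator subsystem of $B$. We have $L_B \circ\iota = L_A$, and
every $(x,z)\in\E (B)$ is within $1/(Cn)$ of $\iota (x)$. The first inequality
thus follows from Theorem~\ref{T-KL}.

For the second, suppose that $\dist_H (\E (A),\E (B)) < \eta$ in a common
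$C^*$-algebra $D$. Consider the characters $\chi_0 (x,z) = z$ and
$\chi_i (x,z) = x_i$, $1\leq i\leq n$, of $B$. Extend each $\chi_i$ to a state
$\omega_i$ of $D$, with cyclic vector $\xi_i$ in its GNS representation. Then
$b\xi_i = \chi_i (b)\xi_i$ for all $b\in B$. Since $L_A (e_j ) = 2(1-1/n)$,
there is a $b_j \in B_\sa$ with $\| e_j - b_j \| \leq 2\eta$. The numbers
$p_{ij} = \omega_i (e_j )$ therefore satisfy
$$ p_{ij} (1-p_{ij} ) = \min_{s\in\mathbb{R}} \| (e_j - s)\xi_i \|^2 \leq
\| (e_j - b_j )\xi_i \|^2 \leq 4\eta^2 . $$
Summing over $j$ and using $\sum_j p_{ij} = 1$ gives
$$ \max_j p_{ij} \geq \sum_j p_{ij}^2 \geq 1 - 4n\eta^2 . $$
There are $n+1$ values of $i$ and $n$ values of $j$, so for some $i>k\geq 0$
the states $\omega_i$ and $\omega_k$ both give mass at least $1-4n\eta^2$ to
the same $e_j$. As $\diam (A)\leq 1$, it follows that
$| \omega_i (a) - \omega_k (a)| \leq 4n\eta^2$ for all $a\in\E (A)$.

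On the other hand $b = \iota (e_i )/L_A (e_i )$ lies in $\E (B)$ and satisfies
$\chi_i (b) - \chi_k (b)\geq 1/2$. Approximating $b$ within $\eta$ by an
element of $\E (A)$, we conclude that $1/2 \leq 2\eta + 4n\eta^2$. This fails
when $\eta\leq 1/(5\sqrt{n})$, and \eqref{E-example} is proved.
\end{example}

\begin{theorem}\label{T-main}
Let $C\geq 1$ and $R,d>0$. Let $\Omega (C,R,d)$ be the supremum of
$\dist_\nuc (A,B)$ over all $C$-Leibniz Lip-normed $C^*$-algebras $A$ and $B$
of diameter at most $R$ with $\dist_s (A,B)\leq d$. Then
$$ \tfrac18 \min \big( R,\sqrt{CRd}\,\big) \leq \Omega (C,R,d) \leq
9\min \big( R,\sqrt{CRd}\,\big) . $$
The lower bound is witnessed by finite-dimensional commutative algebras.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{P-easy} and
Corollary~\ref{C-root}, since $f_C (1,1,R/2,R/2) = CR$. Dividing the Lip-norms
by a constant multiplies the diameters and both distances by that constant and
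preserves the $C$-Leibniz property. For the lower bound we may therefore take
$R=1$. Apply Example~\ref{E-points} with
$n = \max (2, \lceil (Cd)^{-1} \rceil )$. Then $1/(Cn)\leq d$ and
$n\leq 2\max (1,(Cd)^{-1})$, so that
$\Omega (C,1,d) \geq (5\sqrt{2})^{-1} \min (1,\sqrt{Cd})$.
\end{proof}

\section{$f$-Leibniz complete distance and linear bounds}\label{S-linear}

The off-diagonal corners of a Stinespring dilation have size of order
$\sqrt{\epsilon}$, but the failure of $\varphi$ to be multiplicative is a
product of two such corners. This allows us to avoid the square root when
estimating $\dist_{s,f}$.

Throughout this section $V$ is an $\epsilon$-coupling of $A$ and $B$, and we
use Notation~\ref{N-dilation} with $\pi$ faithful. We define a semi-norm on
$A$ by $v(x) = \| (1-UU^* )\sigma (x)U \|$. Then
\begin{equation}\label{E-defect}
\| \varphi (x_1 x_2 ) - \varphi (x_1 )\varphi (x_2 )\| =
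\| U^* \sigma (x_1 )(1-UU^* )\sigma (x_2 )U \| \leq v(x_1^* )v(x_2 ) ,
\end{equation}
and $v(x)\leq \| \sigma (x)U - U\pi (y)\|$ for every $y\in B$.

\begin{lemma}\label{L-variance}
Let $a\in A_\sa$ have finite Lip-norm.
\begin{enumerate}
\item[(i)] If $B$ is $C$-Leibniz, then
$v(a)^2 \leq 9C\epsilon L_A (a)\| a\|$.
\item[(ii)] If $B$ is $f$-Leibniz with $f$ regular, $\diam (B)\leq R$, and
$\epsilon\leq R$, then $v(a)^2 \leq 6M\epsilon L_A (a)^2$, where
$M = f(1,1,R/2,R/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\| a\| \leq 8\epsilon L_A (a)$, it is enough to note that
$v(a)\leq \| a\|$. Otherwise let $b$ be a partner of $a$, so that
$\| b\| \leq \frac98 \| a\|$. Let $c\in A_\sa$ be a partner of $b^2$, so that
$\| b^2 - c\| \leq 2C\epsilon L_A (a)\| b\|$. Lemma~\ref{L-Schwarz} gives
$$ v(a)^2 \leq \big( \tfrac92 C + \tfrac{17}{4} \big) \epsilon
L_A (a)\| a\| \leq 9C\epsilon L_A (a)\| a\| . $$

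(ii) Since $v$ vanishes on scalars, we may assume that $L_A (a) = 1$. Apply
Lemma~\ref{L-intertwine} to $a$ and a partner. By \eqref{E-kappa} we get
$v(a)^2 \leq (2M + 4R)\epsilon\leq 6M\epsilon$.
\end{proof}

\begin{lemma}\label{L-bridge}
Let $\lambda > 0$ and let $N$ be a norm-continuous semi-norm on $A\oplus B$
such that $N(1,1) = 0$ and $N(x,y)\geq \| \varphi (x) - \pi (y)\|$ for all $x$
and $y$. Suppose that $N(a,b)\leq\lambda\epsilon$ whenever $a\in\E (A)$,
$b\in\E (B)$, and $\| a-b\| \leq\epsilon$. Then
$$ L(x,y) = \max \big( L_A (x) , L_B (y) , (\lambda\epsilon )^{-1} N(x,y)
\big) $$
is an admissible Lip-norm, and $h(L)\leq (\lambda + 2)\epsilon$.
\end{lemma}

\begin{proof}
Admissibility follows from Theorem~\ref{T-bridge}. Suppose that $(a,b)$ is
self-adjoint with $L(a,b)\leq 1$, and let $b'$ be a partner of $a$. As $\pi$
is isometric,
$$ \| b-b' \| \leq \| \pi (b) - \varphi (a)\| + \| \varphi (a-b')\| \leq
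(\lambda + 1)\epsilon , $$
and so $\| a-b\| \leq (\lambda + 2)\epsilon$ in $V$. Any matrix state of one
algebra extends to $V$, and the restriction of the extension to the other
algebra is therefore within $(\lambda + 2)\epsilon$ of it for $\rho_{L,n}$.
\end{proof}

\begin{theorem}\label{T-linear}
Let $A$ and $B$ be Lip-normed $C^*$-algebras.
\begin{enumerate}
\item[(i)] If both are $C$-Leibniz and $C>1$, then
$$ \dist_s (A,B) \leq \dist_{s,f_C} (A,B) \leq
\frac{20C}{C-1}\, \dist_s (A,B) . $$
\item[(ii)] Let $f$ be regular with $f(s,t,u,w)\geq su + tw + \theta st$ for
some $\theta > 0$. If both are $f$-Leibniz with diameters at most $R>0$, and
$M = f(1,1,R/2,R/2)$, then
$$ \dist_s (A,B) \leq \dist_{s,f} (A,B) \leq
(3 + 24M/\theta )\dist_s (A,B) . $$
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\epsilon > \dist_s (A,B)$ and an $\epsilon$-coupling. In case (ii) we
may assume that $\epsilon\leq R$, by Proposition~\ref{P-easy}. The
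adjoint-invariant semi-norm $N(x,y) = \| \varphi (x) - \pi (y)\|$ satisfies
the hypotheses of Lemma~\ref{L-bridge} for every $\lambda\geq 1$. Let $L$ be
the resulting semi-norm on $A\oplus B$. We will choose $\lambda$ so that $L$
has the required Leibniz property. Since $f_C$ and $f$ are nondecreasing, only
the third term in $L$ needs attention.

Let $z_j = (x_j , y_j )$, $j=1,2$, have $L(z_j ) < \infty$. We write
$\varphi (x_1 x_2 ) - \pi (y_1 y_2 )$ as
$$ \big( \varphi (x_1 x_2 ) - \varphi (x_1 )\varphi (x_2 )\big) +
\big( \varphi (x_1 ) - \pi (y_1 )\big) \varphi (x_2 ) +
\pi (y_1 )\big( \varphi (x_2 ) - \pi (y_2 )\big) $$
and use \eqref{E-defect} to obtain
\begin{equation}\label{E-product}
\frac{N(z_1 z_2 )}{\lambda\epsilon} \leq L(z_1 )\| z_2 \| +
\| z_1 \| L(z_2 ) + \frac{v(x_1^* )v(x_2 )}{\lambda\epsilon} .
\end{equation}

In case (i), applying Lemma~\ref{L-variance}(i) to real and imaginary parts
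gives $v(x)\leq 6(C\epsilon L_A (x)\| x\| )^{1/2}$. By the arithmetic-geometric
mean inequality,
$$ v(x_1^* )v(x_2 ) \leq 18C\epsilon \big( L(z_1 )\| z_2 \| +
\| z_1 \| L(z_2 )\big) . $$
Thus \eqref{E-product} shows that $L$ is $C$-Leibniz for
$\lambda = 18C/(C-1)$, and then $\lambda + 2\leq 20C/(C-1)$.

In case (ii), Lemma~\ref{L-variance}(ii) similarly gives
$v(x_1^* )v(x_2 )\leq 24M\epsilon L(z_1 )L(z_2 )$, so that $L$ is $f$-Leibniz
for $\lambda = 1 + 24M/\theta$.

In both cases $h(L)\leq (\lambda + 2)\epsilon$, and we let $\epsilon$ decrease
to $\dist_s (A,B)$.
\end{proof}

Latr\'emoli\`ere's quasi-Leibniz conditions \cite{La} are modelled on the
functions $C(su+tw) + \theta st$ with $C\geq 1$ and $\theta\geq 0$.
Theorem~\ref{T-linear} covers all of these functions except $f_1$. It does
apply to $1$-Leibniz algebras if the Lip-norm on $A\oplus B$ is allowed a
Leibniz constant arbitrarily little above $1$. For $f_1$ itself we have
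Corollary~\ref{C-root}, which in the commutative case can be improved as
follows.

\begin{proposition}\label{P-commutative}
Let $A$ and $B$ be commutative and $1$-Leibniz with diameters at most $R$, and
suppose that $d = \dist_s (A,B) > 0$. Then
$\dist_{s,f_1} (A,B) \leq 15d\, (1 + \log (R/d))$.
\end{proposition}

\begin{proof}
Write $A = C(X)$ and $B = C(Y)$, and take an $\epsilon$-coupling with
$d < \epsilon\leq R$. Let $\pi$ be the diagonal representation on
$\ell^2 (Y)$. By composing with the conditional expectation onto the diagonal
we may choose $\varphi$ with range in $\ell^\infty (Y)$. Then
$\varphi (x)(p) = \int x\, d\mu_p$ for probability measures $\mu_p$ on $X$,
$p\in Y$. The adjoint-invariant semi-norm
$$ N(x,y) = \sup_{p\in Y} \int | x - y(p)|\, d\mu_p $$
obeys the ordinary Leibniz rule and dominates $\| \varphi (x) - \pi (y)\|$.

Fix $a\in\E (A)$ and $p\in Y$, and for $t>0$ put
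$$ G(t) = 1 - \Big| \int e^{ita}\, d\mu_p \Big|^2 = \iint \big( 1 -
\cos t(a(q) - a(q'))\big)\, d\mu_p (q)\, d\mu_p (q') . $$
The Leibniz rule gives $\limsup_k L_A ((1 + ita/k)^k )\leq t$. Since $\E (A)$
is closed, $\cos ta$ and $\sin ta$ have Lip-norm at most $t$. By
\eqref{E-defect} the $\mu_p$-variance of a self-adjoint element $c$ is at most
$v(c)^2$. Now $G(t)$ is the sum of the variances of $\cos ta$ and $\sin ta$,
and it is at most $t^2$ times the variance of $a$, which is unchanged on
translating $a$ into $\E_0 (A)$. So Lemma~\ref{L-variance}(i) yields
$G(t)\leq\min (9\epsilon Rt^2 , 18\epsilon t , 1)$. We use the identity
$|s| = \frac{2}{\pi} \int_0^\infty (1 - \cos ts)t^{-2}\, dt$ and split the
integral at $1/R$ and $1/\epsilon$ to obtain
$$ \int | a - \varphi (a)(p)|\, d\mu_p \leq
\frac{2}{\pi} \int_0^\infty \frac{G(t)}{t^2}\, dt \leq
\frac{2\epsilon}{\pi} \big( 10 + 18\log (R/\epsilon )\big) . $$
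Hence Lemma~\ref{L-bridge} applies with $\lambda = 13(1 + \log (R/\epsilon ))$
and produces a $1$-Leibniz Lip-norm. Let $\epsilon$ decrease to $d$.
\end{proof}

In particular Example~\ref{E-points} does not show that the square root is
needed for $\dist_{s,f_1}$.

\begin{question}\label{Q-linear}
Is $\dist_{s,f_1}$ bounded by a constant multiple of $\dist_s$ on $1$-Leibniz
Lip-normed $C^*$-algebras?
\end{question}

\section{Convergence and compactness}\label{S-convergence}

We finish by using Theorem~\ref{T-general} to describe the topology of nuclear
distance on all of $\mathcal{R}_\alg$. Call a family $\mathcal{C}$ of
Lip-normed $C^*$-algebras {\em uniformly multiplicative} if
$\sup_{A\in\mathcal{C}} \kappa_A (t)\to 0$ as $t\to 0^+$. Adding finitely many
members to a family does not affect this property.

\begin{lemma}\label{L-kappa}
If $\dist_\nuc (A,B) < \delta$, then
$\kappa_B (t)\leq\kappa_A (t+\delta ) + 3\delta (r_A + r_B )$ for all $t>0$.
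\end{lemma}

\begin{proof}
Work in a common $C^*$-algebra which is a $\delta$-coupling. A partner of
$b\in\E_0 (B)$ has norm at most $r_B + \delta\leq r_A + 2\delta$, and scaling
it down gives an $a\in\E_0 (A)$ with $\| a-b\| \leq 3\delta$. So for each
$z\in\mathcal{P}(B)$ there is a $z' \in\mathcal{P}(A)$ with
$\| z-z' \| \leq 3\delta (r_A + r_B )$. If $c\in A_\sa$ has finite Lip-norm and
$c'$ is a partner of $c$, then
$$ \| z-c' \| + tL_B (c') \leq \| z-z' \| + \| z' - c\| +
(t+\delta )L_A (c) . $$
Take the infimum over $c$ and the supremum over $z$.
\end{proof}

\begin{theorem}\label{T-convergence}
A sequence $\{ A_k \}$ in $\mathcal{R}_\alg$ converges in $\mathcal{R}_\alg$
for nuclear distance if and only if it is Cauchy for complete distance and
uniformly multiplicative.
\end{theorem}

\begin{proof}
Suppose that $\dist_\nuc (A_k , A)\to 0$. By Proposition~\ref{P-easy} the
sequence is $\dist_s$-Cauchy and has bounded radii. Given $\eta > 0$,
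Lemma~\ref{L-kappa} provides a $t>0$ with $\kappa_{A_k} (t) < \eta$ for all
large $k$. Decreasing $t$ takes care of the finitely many remaining indices.

Conversely, suppose that the two conditions hold, and put
$\kappa = \sup_k \kappa_{A_k}$. The radii are bounded by
Proposition~\ref{P-easy}, so the sequence is $\dist_\nuc$-Cauchy by
Theorem~\ref{T-general}. It suffices to find a convergent subsequence, and so
we assume that $\dist_\nuc (A_k , A_{k+1}) < 2^{-k}$. Two $C^*$-algebras with a
common $C^*$-subalgebra embed into their full amalgamated free product
\cite[Thm.\ 3.1]{Bl}. Using this repeatedly and taking an inductive limit, we
place all of the $A_k$ in one $C^*$-algebra $D$ with
$\dist_H (\E (A_k ),\E (A_{k+1})) < 2^{-k}$.

The sets $\E (A_k )$ converge in Hausdorff distance to a closed set
$E\subset D_\sa$. This set is convex, symmetric, and invariant under
translation by $\mathbb{R}1$, and its image in $D_\sa /\mathbb{R}1$ is totally
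bounded. Let $A$ be the closed complex span of $E$, and let $L_A$ be the
Minkowski functional of $E$ on $A_\sa$. Once we know that $A$ is closed under
multiplication, it will be a Lip-normed $C^*$-algebra with $\E (A) = E$, and
$A_k \to A$ for $\dist_\nuc$.

Let $a,a' \in E$. To show that $aa' \in A$ we may translate $a$ and $a'$ so
that their spectra have midpoint $0$. As the midpoint depends continuously on
the element, $a$ and $a'$ are then limits of sequences
$a_k , a'_k \in\E_0 (A_k )$. Given $t>0$, choose $c_k \in (A_k )_\sa$ with
$$ \| \re (a_k a'_k ) - c_k \| + tL_{A_k} (c_k ) \leq \kappa (t) + t . $$
The numbers $L_{A_k} (c_k )$ are bounded, so the distance from $c_k$ to $A$
tends to zero. Hence $\re (aa')$ is within $\kappa (t) + t$ of $A$, and letting
$t\to 0^+$ we get $\re (aa')\in A$. The same argument applies to $\im (aa')$.
\end{proof}

Uniform multiplicativity cannot be omitted, since there are $\dist_s$-Cauchy
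sequences with no $C^*$-algebraic limit at all \cite{GI}. It does follow from
the hypothesis of \cite[Thm.\ 5.3]{K}. Indeed, suppose that $\{ A_k \}$ is
$\dist_{s,f}$-Cauchy for some continuous $f$, and let $r$ bound the radii. For
large $k$ there is an admissible $f$-Leibniz $L$ on $A_k \oplus A_{k+1}$ with
$h(L) < 1$. Each $a\in\E_0 (A_k )$ lifts to a self-adjoint pair $(a,b)$ with
$L(a,b)\leq 2$, and comparing states shows that $\| b\| \leq r+2$. Multiplying
two such lifts, we see that $\kappa_{A_k} (t)$ is at most $t$ times the
maximum of $f$ on $[0,2]^2 \times [0,r+2]^2$. So the sequences in Kerr's
theorem in fact converge for nuclear distance.

\begin{corollary}\label{C-Leibniz}
Let $f$ be regular and let $\{ A_k \}$ be a $\dist_s$-Cauchy sequence of
$f$-Leibniz Lip-normed $C^*$-algebras. Then there is an $f$-Leibniz Lip-normed
$C^*$-algebra $A$ such that $\dist_\nuc (A_k , A)$ and $\dist_{s,f} (A_k , A)$
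tend to zero. In particular the $f$-Leibniz algebras form a complete space for
nuclear distance, and on this space all three distances have the same Cauchy
sequences and the same convergent sequences.
\end{corollary}

\begin{proof}
The sequence is uniformly multiplicative by \eqref{E-kappa}, and so it has a
$\dist_\nuc$-limit $A$. By Proposition~\ref{P-easy} it remains to check that
$A$ is $f$-Leibniz (cf.\ \cite[Sect.\ 4]{KL}). Pass to the subsequence and the
algebra $D$ of the preceding proof, and fix a free ultrafilter $\mathcal{U}$.
For $x\in A$ let $L'(x)$ be the infimum of $\lim_{\mathcal{U}} L_{A_k} (x_k )$
over all choices of $x_k \in A_k$ with $\lim_{\mathcal{U}} \| x_k - x\| = 0$.
This is an adjoint-invariant semi-norm, and it satisfies the $f$-Leibniz
inequality because $f$ is continuous. For self-adjoint $x$ we may replace
$x_k$ by $\re x_k$, and then $L'(x) = L_A (x)$ follows from the convergence of
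$\E (A_k )$ to $\E (A)$.
\end{proof}

\begin{corollary}\label{C-compact}
A subset $\mathcal{C}$ of $\mathcal{R}_\alg$ has compact closure in
$(\mathcal{R}_\alg , \dist_\nuc )$ if and only if it is totally bounded for
complete distance and uniformly multiplicative.
\end{corollary}

\begin{proof}
If the conditions hold, every sequence in $\mathcal{C}$ has a subsequence to
which Theorem~\ref{T-convergence} applies. Conversely, a set with compact
closure is totally bounded for the smaller metric $\dist_s$. If it were not
uniformly multiplicative, it would contain a sequence with
$\inf_k \kappa_{A_k} (1/k) > 0$, and by Theorem~\ref{T-convergence} no
subsequence of this could converge.
\end{proof}

For exact $C^*$-algebras the first condition can be tested by
\cite[Thm.\ 6.3]{K}.

\begin{example}[approximation by matrix algebras]
Kerr and Li showed that a Lip-normed $C^*$-algebra is a $\dist_s$-limit of
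Lip-normed matrix algebras if and only if it is exact, and a
$\dist_\nuc$-limit of these if and only if it is exact and quasidiagonal
\cite[Sect.\ 5]{KL}. By Corollary~\ref{C-Leibniz}, a $\dist_s$-limit of matrix
algebras which satisfy a common $f$-Leibniz condition must therefore be
quasidiagonal. For instance $C^*_r (\mathbb{F}_2 )$ is exact but not
quasidiagonal \cite{BO}. With any Lip-norm it is a limit of matrix algebras
for complete distance, but for no continuous $f$ can these all be chosen
$f$-Leibniz.
\end{example}

\end{document}
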